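\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\si}{\sigma}
\newcommand{\Ta}{\Theta}
\newcommand{\ta}{\theta}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\iti}{\mathrm{it}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Wandering branchpoints and core entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hausdorff and packing dimensions of the set of critical
portraits whose dendritic Julia sets have wandering branchpoints of
prescribed valences. In every degree and in every open set of
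portraits, both dimensions are explicit functions of the core entropy.
Portraits with wandering branchpoints form a set of zero measure and
full dimension.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{s:intro}

Two questions can be asked about the orbit of a cutpoint of a
dendritic Julia set. The first is where the orbit accumulates. Blokh
\cite{blo13} proved that if all points of the orbit are cutpoints,
then its limit set lies in the closure of the set of periodic
cutpoints, much as for piecewise-monotone interval maps. The second is
how the Julia set branches along the orbit. Here the analogy with maps
of finite trees suggests that every branchpoint is preperiodic or
precritical. In degree two this is Thurston's No Wandering Triangles
Theorem \cite{thu85}, on which his model of the Mandelbrot set rests.
Thurston asked what happens in higher degrees. The theorem is known to
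fail there, and our aim is to find exactly how often it fails.

We first describe the parameter space. Fix $d\ge 3$. Let
$\uc=\mathbb R/\mathbb Z$, viewed as the boundary of the unit disk,
and let $\si(x)=dx$. Subsets of $\uc$ are \emph{unlinked} if their
convex hulls are disjoint.

\begin{dfn}[Critical portraits and strata]
A \emph{critical portrait} is a list $\Ta=(\Ta_1,\dots,\Ta_m)$ of
pairwise unlinked subsets of $\uc$ such that $|\Ta_j|\ge 2$, each
$\si(\Ta_j)$ is a single point $v_j$, and $\sum(|\Ta_j|-1)=d-1$. The
points $v_j$ are the \emph{critical values}. All portraits with given
$m$ and given numbers $|\Ta_j|$ form a \emph{stratum} $\A$. This is an
$m$-dimensional manifold with local coordinates $v_1,\dots,v_m$, in
which measure and dimension are computed. The \emph{main stratum} is
the one with $m=d-1$.
\end{dfn}

Almost every portrait has \emph{aperiodic kneading} (see
Subsection~\ref{ss:lam}). By Kiwi \cite{kiw04,kiw05}, such a portrait
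determines a topological polynomial $f_\Ta$ on a dendrite $J_\Ta$,
which is the locally connected model of a complex polynomial of degree
$d$ on its Julia set.

\begin{dfn}[Wandering branchpoints and their types]
The \emph{valence} of $x\in J_\Ta$ is the number of components of
$J_\Ta\sm\{x\}$. A point of valence at least $3$ which is neither
(pre)periodic nor (pre)critical is a \emph{wandering branchpoint}; its
valence is constant along its orbit. We identify two such points if
their orbits meet. A \emph{type} is a list $\nn=(n_1,\dots,n_k)$ with
$k\ge1$ and all $n_i\ge3$, and its \emph{weight} is
$w=\sum(n_i-2)$. Let $\W(\nn)$ be the set of portraits in $\A$ with
aperiodic kneading which have exactly $k$ wandering branchpoints, of
valences $n_1,\dots,n_k$. Let $\W$ be the union of all sets $\W(\nn)$.
\end{dfn}

Kiwi \cite{kiw02} showed that a wandering branchpoint has valence at
most $d$. Blokh and Levin \cite{bl02} strengthened this as follows
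(see also \cite{chi07,bclos16}).

\begin{thm}\label{t:bl}
If $\W(\nn)\ne\emptyset$, then $w\le d-2$.
\end{thm}

The first examples, which are cubic, are due to Blokh and Oversteegen
\cite{bo09}. Buff, Canela and Roesch \cite{bcr20} gave another
construction. Blokh, Curry and Oversteegen \cite{bco12,bco13} found
the topological size of the set of cubic examples.

\begin{thm}\label{t:bco}
In the main stratum of degree $3$ the set $\W$ is dense, locally
uncountable and of first category.
\end{thm}

As far as we know, the dimension of this set of portraits has not been
determined even for $d=3$. It turns out to vary from place to place,
and to be governed by another invariant introduced by Thurston
\cite{thu20}.

\begin{dfn}[Core entropy]
If all angles of $\Ta$ are strictly preperiodic, then $f_\Ta$ is
conjugate to a postcritically finite polynomial on its Julia set
\cite{bfh92}. The entropy of this polynomial on its Hubbard tree is
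the \emph{core entropy} $h(\Ta)\in[0,\log d]$. By a theorem of Gao and
Tiozzo \cite{gt22}, $h$ extends continuously to all critical portraits.
\end{dfn}

We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension.
Our main result is the following.

\begin{thm}\label{t:main}
Let $\A$ be a stratum of dimension $m$, and let
$\nn=(n_1,\dots,n_k)$ be a type of weight $w$. If $w\ge m$, then
$\W(\nn)=\emptyset$. If $w\le m-1$, then for every non-empty open set
$U\subset\A$, with $b=\sup_U h/\log d$,
\begin{align*}
\dim_H(\W(\nn)\cap U)&=m-w+kb-\min(b,1-b),\\
\dim_P(\W(\nn)\cap U)&=m-w+kb.
\end{align*}
\end{thm}

Define the \emph{local dimension} of a set at $\Ta$ as the infimum of
the dimensions of its intersections with neighborhoods of $\Ta$. Since
$h$ is continuous, the local dimensions of $\W(\nn)$ at any $\Ta$ are
given by the same formulas with $b=h(\Ta)/\log d$. The Hausdorff
dimension has a phase transition at $h=\frac12\log d$. In the cubic
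case this reads as follows.

\begin{cor}\label{c:cubic}
At every portrait $\Ta$ of the main stratum of degree $3$, the set
$\W$ has local Hausdorff dimension $\max(1,\,2h(\Ta)/\log 3)$ and
local packing dimension $1+h(\Ta)/\log 3$.
\end{cor}

Both regimes occur, since $h$ is small near the portrait of $z^3$ and
equals $\log 3$ at the portrait of the Chebyshev polynomial. Globally
we obtain the next statement.

\begin{cor}\label{c:global}
In every stratum, $\W$ has zero Lebesgue measure. In the main stratum,
for every type with $w\le d-2$,
\[
\dim_H\W(\nn)=\dim_P\W(\nn)=d-1-\sum_{i=1}^k(n_i-3).
\]
In particular, $\W$ has full dimension $d-1$ there.
\end{cor}

Thus the No Wandering Triangles Theorem holds almost everywhere in
every degree, although for $d\ge3$ its exceptional set has full
dimension.

Let us explain where the formulas come from. We show that at nearly
every position in their itineraries, $w-k$ critical values repeat
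earlier symbols of critical itineraries and so carry no new
information. Another $k$ critical values follow biaccessible angles
and so carry information at rate at most $b$. This gives the packing
dimension. The short sides of a wandering polygon must also be renewed
infinitely often, and at certain scales this forces a further loss of
$\min(b,1-b)$. A random construction shows that there are no other
losses.

Several tools come from earlier work. Locating distinct critical
values under short sides of a wandering polygon is an idea of Thurston
and Kiwi \cite{thu85,kiw02}, developed by Childers \cite{chi07}.
Leading a polygon past the critical sets in turn is the mechanism of
\cite{bo09,bcr20}. Lemma~\ref{l:horse} uses Hofbauer's Markov diagram
\cite{hof79} and is close to the horseshoe approximation of Gao
\cite{gao26}. Lemma~\ref{l:less1} is a locally uniform version of a
result of Meerkamp and Schleicher \cite{ms13}. We prove both lemmas in
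the form we need.

\section{Preliminaries}\label{s:prel}

\subsection{Itineraries}\label{ss:itin}

The circle has length $1$, and $|A|$ is the length of an arc $A$.
Within an arc, ``to the right'' means in the positive direction. A
\emph{hole} of a set is a component of its complement in $\uc$.

Fix $\Ta$ and put $E=\bigcup\Ta_j$; this set has at most $2d-2$
points. The convex hulls of the sets $\Ta_j$ cut the disk into $d$
regions. Taking the boundary arcs of each region in the half-open form
$[x,y)$, we get a partition $X_1,\dots,X_d$ of $\uc$ into unlinked
sets. The map $\si:X_a\to\uc$ is a bijection which preserves cyclic
order. Each hole of $X_a$ has both endpoints in one set $\Ta_j$, so
its length is at least $1/d$.

The \emph{itinerary} $\iti(x)=a_0a_1\dots$ is defined by
$\si^t(x)\in X_{a_t}$. It is continuous from the right, and
$\iti^-(x)$ denotes its limit from the left. For a sequence $\nu$, let
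$\nu[s,t)$ be its word in positions $s,\dots,t-1$.

For a word $u$ of length $M$, the \emph{$M$-cylinder} $Z_u$ consists
of the angles whose itinerary begins with $u$. By induction,
$\si^M:Z_u\to\uc$ is a bijection preserving cyclic order, $Z_u$ has
measure $d^{-M}$, and distinct $M$-cylinders are unlinked. The set
$\bigcup_{t<M}\si^{-t}(E)$ cuts $\uc$ into half-open arcs, called
\emph{$M$-laps}. Each lies in one $M$-cylinder and has length at most
$d^{-M}$. An $M$-cylinder consists of at most $mM$ laps, because
$\si^M$ sends their left endpoints to distinct points $\si^t(v_j)$
with $t<M$.

Let $T\subset X_a\sm E$ be a finite set with at least two points. To a
hole $H=(x,y)$ of $T$ corresponds the hole $H^+=(\si(x),\si(y))$ of
$\si(T)$. We call $H^+$ the \emph{successor} of $H$, and $H$ the
\emph{predecessor} of $H^+$. There are two cases.
\begin{itemize}
\item If $|H|<1/d$, then $H\subset X_a$, $H^+=\si(H)$ and
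$|H^+|=d|H|$.
\item Otherwise $|H|>1/d$, and we call $H$ \emph{big}. Then $H$
contains a hole of $X_a$ together with its right endpoint, which lies
in $X_a\cap E$. Hence $H^+$ contains a critical value.
\end{itemize}

\subsection{Laminations}\label{ss:lam}

A portrait has \emph{aperiodic kneading} if neither $\iti(\ta)$ nor
$\iti^-(\ta)$ is periodic for any $\ta\in E$. This holds if all
critical values have dense orbits, since their itineraries then
contain all finite words. The following theorem is due to Kiwi
\cite{kiw04,kiw05}; see \cite[Section 2]{bco12} for this formulation.

\begin{thm}\label{t:kiwi}
Let $\Ta$ have aperiodic kneading. Let $\sim$ be the smallest closed
equivalence relation such that $x\sim y$ whenever
$\iti(x)=\iti^-(y)$. Then $\sim$ is an invariant lamination; in
particular, its classes are pairwise unlinked and $\si$ maps classes
onto classes. All classes are finite, each $\Ta_j$ lies in a class,
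and $J_\Ta=\uc/\!\sim$ is a dendrite.
\end{thm}

The map $f_\Ta$ is induced by $\si$, and the valence of a point is the
cardinality of its class. A class which misses $E$ is unlinked with
every $\Ta_j$, so it lies in one set $X_a$. Hence the critical classes
are the finitely many classes which meet $E$, and all angles of a
non-(pre)critical class have the same itinerary.

\begin{dfn}[Wandering families]
Sets $T^1,\dots,T^k\subset\uc$ with $n_1,\dots,n_k$ points form a
\emph{wandering family of type $\nn$} for $\Ta$ if the sets
$T^i_t=\si^t(T^i)$, $1\le i\le k$, $t\ge0$, are pairwise unlinked and
each of them lies in some $X_a\sm E$.
\end{dfn}

Let $\W^+(\nn)$ be the set of portraits with aperiodic kneading which
have $k$ wandering branchpoints with disjoint orbits and valences at
least $n_1,\dots,n_k$. By the above, each of them has a wandering
family of type $\nn$. In the other direction we have the following.

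\begin{lem}\label{l:dict}
Let $\Ta$ have aperiodic kneading. Suppose that $T^i$, $1\le i\le k$,
consists of $n_i$ angles with a common itinerary whose orbits miss
$E$, and that the itineraries of the sets $T^i_t$ are pairwise
distinct. Then $\Ta\in\W^+(\nn)$.
\end{lem}

\begin{proof}
Each $T^i$ lies in one class. This class is finite and contains an
angle with infinite orbit, so it is not (pre)periodic. Hence it passes
through each critical class at most once, and one of its images is a
wandering branchpoint of valence at least $n_i$. The orbits of these
branchpoints are disjoint because the itineraries are distinct.
\end{proof}

\subsection{Horseshoes and core entropy}\label{ss:horse}

Let $b(\Ta)$ be the Hausdorff dimension of the set of angles which
share their itinerary with another angle. Put $b_U=\sup_U b$. Let
$a_M(\rho)$ be the number of $M$-cylinders containing two points at
distance at least $\rho$.

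\begin{dfn}[Safe pairs and horseshoes]
A pair $(A,A')$ of closed arcs or points is \emph{safe for $t$ steps}
if $\si^t$ is one-to-one on $A$ and on $A'$, and each set
$\si^i(A\cup A')$, $i<t$, lies in some $X_a\sm E$. An arc $A$ is safe
if $(A,A)$ is safe.

A \emph{horseshoe} consists of disjoint non-degenerate closed arcs
$I,I'$, an integer $p\ge1$, and $K\ge1$ pairs of arcs $I_u\subset I$,
$I'_u\subset I'$, called \emph{branches}. The branches must be safe
for $p$ steps, lie in distinct $p$-cylinders, and satisfy
$\si^p(I_u)=I$, $\si^p(I'_u)=I'$. The \emph{rate} of the horseshoe is
$\frac1p\log_dK$.
\end{dfn}

Safe pairs and horseshoes persist under small changes of $\Ta$.

\begin{lem}\label{l:horse}
Let $\xi$ be the supremum of the rates of horseshoes of $\Ta$, or $0$
if there are none. Then
\[
b(\Ta)=\xi=\sup_{\rho>0}\ \limsup_{M\to\infty}\frac1M\log_d(1+a_M(\rho)).
\]
\end{lem}

\begin{proof}
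A horseshoe defines a self-similar subset of $I$ whose dimension is
the rate, and each of its points shares its itinerary with a point of
$I'$. So $\xi\le b(\Ta)$. The angles which share their itinerary with
an angle at distance at least $\rho$ are covered by $mMa_M(\rho)$ arcs
of length $d^{-M}$. So $b(\Ta)$ is at most the right-hand side. It
remains to bound the growth of $a_M(\rho)$ by $\xi$.

Fix $t_0\ge1$ with $d^{-t_0}<\rho$ and a large integer $R\ge t_0$. Let
$x,y$ lie in one $M$-cylinder at distance at least $\rho$. For
$t_0\le t\le M$ their $t$-laps are distinct and lie in one cylinder.
Hence the $\si^t$-images of these laps form a pair $(Y,Y')$ of
disjoint arcs, which we call the \emph{state} at time $t$.

If the states at times $t$ and $t+p$ both equal $(Y,Y')$, call
$u=\iti(x)[t,t+p)$ a \emph{loop} at this state. The $\si^t$-images of
the two $(t+p)$-laps are then arcs $Y_u\subset Y\cap Z_u$ and
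$Y'_u\subset Y'\cap Z_u$. They are mapped by $\si^p$ bijectively onto
$Y$ and $Y'$, and their interiors avoid $E$ for $p$ steps. Choose one
such pair for each loop of length $p$ at $(Y,Y')$, arising from any
$x,y$. Since cylinders are disjoint, at most four of these pairs share
an endpoint with $Y$ or $Y'$. The others give a horseshoe on large
closed subarcs of the interiors of $Y$ and $Y'$. So there are at most
$5d^{\xi p}$ loops of length $p$ at any state.

For an endpoint $z$ of a $t$-lap, take the largest $i<t$ with
$\si^i(z)\in E$, and call $t-i-1$ the \emph{age} of $z$. If the age is
$q$, then $\si^t(z)=\si^q(v_j)$ for some $j$, and the itinerary of the
lap on $[t-q,t)$ is a prefix of $\iti(v_j)$ or $\iti^-(v_j)$. Call $t$
\emph{low} if all four endpoints of the $t$-laps of $x,y$ have age at
most $R$. The time $t_0$ is low. States at low times belong to a set
of $F$ elements, where $F$ depends only on $d$ and $R$.

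Starting at $t_0$, pass to the last low time with the same state, then
to the next low time (or to $M$ if there is none), and repeat. This
cuts $\iti(x)[t_0,M)$ into at most $F$ loops and at most $F$ words
$\iti(x)[t',t'')$ with $t'$ low and no low time in $(t',t'')$.

Read a word of the second kind backwards from $t=t''-1$. While $t>t'$,
some endpoint has age $q>R$; remove the corresponding prefix and
replace $t$ by $t-q$. If $t-q<t'$, the same point is an endpoint of a
$t'$-lap, of age $t'-(t-q)\le R$. So, apart from its last symbol, the
word is a concatenation of prefixes longer than $R$ of $2m$ fixed
sequences, with at most $R$ initial symbols deleted. The number of
such words of length $l$ is at most $C_Rd^{\e_Rl}$, where $\e_R\to0$
as $R\to\infty$. Therefore
$a_M(\rho)\le \mathrm{const}\cdot M^{2F}d^{\max(\xi,\e_R)M}$, and we
let $R\to\infty$.
\end{proof}

In particular $b$ is lower semicontinuous, so for open $U$ the number
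$b_U$ can be computed on any dense subset of $U$. Portraits with
strictly preperiodic angles are dense and have aperiodic kneading
\cite{bfh92,kiw05}. For them, the set defining $b(\Ta)$ differs by a
countable set from the set of biaccessible angles, that is, angles in
non-degenerate classes. By Thurston's formula the latter set has
dimension $h(\Ta)/\log d$ (see \cite[Section 1.1]{gt22} and
\cite{gao26}). As $h$ is continuous,
\begin{equation}\label{e:bh}
b_U=\sup\nolimits_U h/\log d\qquad\text{for every non-empty open }U\subset\A.
\end{equation}
From now on we work only with $b$.

\begin{lem}\label{l:less1}
If $\Ta$ has a wandering family, then $b_U<1$ for some neighborhood
$U$ of $\Ta$.
\end{lem}

\begin{proof}
Let $T$ consist of three points of $T^1$. Choose $q$ such that all
holes of $T$ are longer than $d^{-q}$. Each hole contains a point
which lies outside the $q$-cylinder of $T$ and avoids $E$ for $q$
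steps. Hence for every portrait near $\Ta$, the set $T$ lies in one
$q$-cylinder and its three holes contain $q$-cylinders
$Z_{u_1},Z_{u_2},Z_{u_3}$.

Fix such a portrait. For a word $u$ of length $M$, let
$T_u\subset Z_u$ be the pullback of $T$. The three cylinders
$Z_{uu_i}$ lie in distinct holes of $T_u$. If all three are counted by
$a_{M+q}(\rho)$, then all holes of $T_u$ have length at least $\rho$.
The triangles $T_u$ are unlinked, so by area this happens for at most
$C(\rho)$ words $u$. Thus
$a_{M+q}(\rho)\le(d^q-1)a_M(\rho)+C(\rho)$, and
$b\le\frac1q\log_d(d^q-1)$ by Lemma~\ref{l:horse}.
\end{proof}

\section{Main results}\label{s:main}

Put
\[
D_P(\nn,b)=m-w+kb,\qquad D_H(\nn,b)=D_P(\nn,b)-\min(b,1-b).
\]
Both are continuous non-decreasing functions of $b\in[0,1]$.

\subsection{The upper bounds}\label{ss:upper}

Fix a portrait with a wandering family of type $\nn$. The \emph{depth}
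of a hole $H$ is $-\log_d|H|$. The sets $T^i_t$ are unlinked, so by
area the length of the third longest hole of $T^i_t$ tends to $0$.

Let $M$ be a large integer and put $R=M^2$. We assume that
$n_id^{1-R}<d^{-3}$ for all $i$. Replacing the family by one of its
images, we may also assume that
\begin{equation}\label{e:thin}
\text{all holes of each $T^i_t$, except the two longest, have depth $>R$.}
\end{equation}
Let $\ell_0$ exceed $R$ and the depths of all holes of all sets
$T^i_0$. When $i$ is fixed we write $T_t$ and $n$ for $T^i_t$ and
$n_i$. Call a set \emph{long} if it has two points at distance at
least $d^{-2}$.

\begin{dfn}[Births]
A \emph{birth} $\be$ at time $t\ge1$ is a hole $H$ of some $T^i_t$
which has depth greater than $3$ and a big predecessor. Let $L(\be)$
be the depth of $H$, and let $o(\be)$ be the depth of the second
longest hole of $T^i_t$. Choose $j(\be)$ with $v_{j(\be)}\in H$. The
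birth is \emph{active at level} $\ell\in\mathbb R$ if
$o(\be)<\ell\le L(\be)$.
\end{dfn}

\begin{lem}\label{l:birth}
Let $\be$ be a birth in $T_t$, and write $o=o(\be)$, $L=L(\be)$.
\begin{enumerate}
\item There is no other birth in $T_t$, one hole of $T_t$ is longer
than $1/2$, and $3<o\le L$.
\item Let $g$ be the integer with $1<o-g\le2$. Then $T_{t+g}$ is long,
and there are no births in $T_{t+1},\dots,T_{t+g}$. If $L>o$, then
$L>o+R-2$.
\item Distinct births which are active at the same level have distinct
indices $j(\be)$.
\end{enumerate}
Consequently, at most $m(N/(R-2)+1)$ births are active at some level
$\ell\le N$.
\end{lem}

\begin{proof}
(1) The $n-2$ shortest holes of $T_{t-1}$ are not big, and their
successors have depth greater than $R-1$. Together with $H$ these
successors have total length less than $2d^{-3}$. So the one remaining
hole is longer than $1/2$, and the claims follow.

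(2) During the next $g$ steps, the $n-1$ shortest holes of $T_t$ are
stretched by $d$ at each step and remain shorter than $1/d$. At those
times a birth could only be the remaining hole, but then no hole would
be longer than $1/2$, contrary to (1). The set $T_{t+g}$ has a hole of
depth $o-g\in(1,2]$, so it is long. If $L>o$, it has another hole of
depth $L-g>1$. Were $L-g\le R$, these would be its two longest holes
by \eqref{e:thin}, and the circle would have length less than
$2/d+d^{-3}<1$. So $L>R+g\ge R+o-2$.

(3) Let holes $H$ of $T$ and $H'$ of $T'$ be distinct births active at
level $\ell$. By (1), $T$ and $T'$ are distinct, hence unlinked. Two
holes of $T'$ are longer than $d^{-\ell}\ge|H|$, so
$T'\not\subset H$, and therefore $T'\cap H=\emptyset$. Likewise
$T\cap H'=\emptyset$. If $H$ met $H'$, each would contain the other,
which is impossible. So $H\cap H'=\emptyset$.

By (2) and (3), the non-empty intervals $(o(\be),L(\be)]$ with a given
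$j(\be)$ are disjoint and longer than $R-2$. This gives the last
claim.
\end{proof}

Let $\ell>\ell_0$. The number of holes of $T^i_t$ of depth at least
$\ell$ is zero for $t=0$, and is at least $n_i-2$ for large $t$. It
can increase only through a birth of depth at least $\ell$, and then
only by one. For $1\le r\le n_i-2$, let $\be^i_r(\ell)$ be the birth
at the first time when this number equals $r$. At that time at least
two holes have depth less than $\ell$, so $\be^i_r(\ell)$ is active at
level $\ell$. We get $w$ distinct active births at each level
$\ell>\ell_0$.

Let $\nu_j=\iti(v_j)$, and let $\LL$ be the set of words of length $M$
whose cylinders are long.

\begin{dfn}[Cheap and copied blocks]
For a multiple $\ell$ of $M$, the \emph{block} $(j,\ell)$ is the word
$\nu_j[\ell,\ell+M)$. It is \emph{cheap} if there are $1\le s\le\ell$
and $0\le z\le M$ such that $\nu_j[s,\ell+z)$ is a prefix of some
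$\nu_{j'}$, and $\nu_j[\ell+z,\ell+M)$ is a prefix of a word of $\LL$.
It is \emph{copied} if one can take $z=M$.
\end{dfn}

\begin{lem}\label{l:cheap}
Let $\be$ be a birth in $T_t$, and let $\ell$ be a multiple of $M$
with $o(\be)<\ell\le L(\be)-M-1$. Then the block $(j(\be),\ell)$ is
cheap. It is copied if there is a birth $\be'$ in some $T_{t'}$ with
\begin{equation}\label{e:cover}
t<t'\le t+\ell,\qquad t'+L(\be')\ge t+\ell+M+1.
\end{equation}
Such a birth exists if $\be=\be^i_r(\ell)$ with $r\le n_i-3$.
\end{lem}

\begin{proof}
The itineraries of $v_{j(\be)}$ and $T_t$ agree in all positions less
than $L(\be)-1$, and so on $[0,\ell+M)$. Applying the same remark to
$\be'$, we see that \eqref{e:cover} makes the block copied, with
$s=t'-t$.

To see that the block is always cheap, take the largest $y\le\ell$
such that $T_{t+y}$ is long. By Lemma~\ref{l:birth}(2) it exists and
is positive. If $y=\ell$, the block belongs to $\LL$, and we take
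$s=\ell$, $z=0$.

Otherwise $T_{t+y+1}$ lies in an arc $G$ shorter than $d^{-2}$ with
endpoints in $T_{t+y+1}$. Since $T_{t+y}$ is long, one of the holes
inside $G$ has a big predecessor. So $G$ contains a critical value
$v_{j'}$. The arc $G$ is stretched by $d$ at each step until the first
time $t+y'$ when its image has length at least $d^{-2}$. Then
$T_{t+y'}$ is long, so $y'>\ell$. Before that time each image of $G$
lies in one set $X_a$. Hence $\iti(T_t)[y+1,y')$ is a prefix of
$\nu_{j'}$, and it is followed by a word of $\LL$. Take $s=y+1$ and
$z=\min(y'-\ell,M)$.

Finally, let $\be=\be^i_r(\ell)$ with $r\le n_i-3$. Then three holes
of $T_t$ have depth less than $\ell$. By \eqref{e:thin}, the $\ell$-th
successor of one of them has depth greater than $R$. Along this chain
of holes the depth cannot drop by $1$ at every step. Let
$t'\in(t,t+\ell]$ be the last time when the hole of the chain has a
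big predecessor. Its depth at that time exceeds $R+t+\ell-t'$, so it
is a birth satisfying \eqref{e:cover}.
\end{proof}

Let $A(N)$ be the total length of the cheap blocks $(j,\ell)$ with
$\ell+M\le N$. Let $B(N)$ be the total length of the copied ones.

\begin{lem}\label{l:count}
We have $w\le m-1$. Moreover, there is $c=c(d)$ such that the
following hold.
\begin{enumerate}
\item For all large $N$,
\[
A(N)\ge wN-cN/M,\qquad B(N)\ge(w-k)N-cN/M.
\]
\item For arbitrarily large $N$ there is $o\in[0,N]$ with
\[
A(N)\ge wN+(N-o)-cN/M,\qquad B(N)\ge(w-k)N+o-cN/M.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider pairs $(\be,\ell)$, where $\ell$ is a multiple of $M$,
$\ell_0<\ell\le N-M$, and $\be$ is active at level $\ell$. By
Lemma~\ref{l:birth}(3), distinct pairs give distinct blocks.
Lemma~\ref{l:cheap} applies to all but at most two pairs for each
$\be$. By Lemma~\ref{l:birth}, the exceptional blocks have total
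length at most $2Mm(N/(R-2)+1)$. The restrictions on $\ell$ cost an
amount bounded independently of $N$. For large $N$ both losses are
absorbed in $cN/M$. So the births $\be^i_r(\ell)$ give (1).

For (2), let $T_t=T^1_t$, and let $a(t)$ be the depth of the third
longest hole of $T_t$. Since $a(t)\to\infty$, there are arbitrarily
large $\tau$ with
\[
a(\tau)>N:=\max_{t<\tau}a(t),
\]
and $N\to\infty$ along them. Assume that $\tau,N>\ell_0$. The number
of holes of depth greater than $N$ increases at time $\tau$. So
$T_\tau$ has a birth $\be$ with $L(\be)>N$. Let $H_1,\dots,H_{n-2}$ be
the successors of the $n-2$ shortest holes of $T_{\tau-1}$. The least
of their depths is $a(\tau-1)-1<N$, and this number is $o:=o(\be)$.

Thus $\be$ is active at all levels in $(o,N]$. For
$\ell_0<\ell\le N$, all births $\be^1_r(\ell)$ occur before $\tau$, so
$\be$ is not one of them. At level $N$ we get $w+1$ active births,
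whence $w+1\le m$. We also get the additional term $N-o$ in the bound
for $A(N)$.

Now trace $H_1,\dots,H_{n-2}$ backwards. Let $\tau^*<\tau$ be the last
time when one of these $n-2$ chains has a hole with a big predecessor.
It exists, since otherwise $T_0$ would have holes of depth greater
than $\tau>\ell_0$. Put $g=\tau-\tau^*$. At time $\tau^*$ all $n-2$
holes have depth at least $o+g$. Hence $o+g\le a(\tau^*)\le N$, and
$T_{\tau^*}$ has a birth $\be^*$ with $L(\be^*)\ge o+g$. There is a
birth $g$ steps later, so $o(\be^*)\le g+1$ by
Lemma~\ref{l:birth}(2).

Let $\ell>\ell_0$ be a multiple of $M$ with $g+1<\ell\le g+o-M-1$.
Then Lemma~\ref{l:cheap} applies to $\be^*$, and \eqref{e:cover} holds
with $\be$ as the later birth. So the block $(j(\be^*),\ell)$ is
copied. Also $\be^*\ne\be^1_r(\ell)$ for $r\le n-3$, because
$T_{\tau^*}$ has $n-2$ holes of depth at least $\ell$. This gives the
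additional term $o$ in the bound for $B(N)$.
\end{proof}

\begin{lem}\label{l:upper}
Let $w\le m-1$ and $b_0\in[0,1]$. The set of portraits $\Ta\in\A$ with
$b(\Ta)\le b_0$ which have a wandering family of type $\nn$ has
Hausdorff dimension at most $D_H(\nn,b_0)$ and packing dimension at
most $D_P(\nn,b_0)$.
\end{lem}

\begin{proof}
Fix $\e>0$ and put $b'=\min(1,b_0+\e)$. For each such $\Ta$ choose $M$
as above, large in terms of $\e$ and $d$, and so large that
$|\LL|\le d^{b'M}$. This is possible by Lemma~\ref{l:horse}. Record
$M$, the set $\LL$, and for each word $u$ of length $M$ the list of
$d$-adic arcs of length $d^{-M}$ which meet $Z_u$. Each list has at
most $2mM$ entries. There are countably many possible records, so it
suffices to consider portraits with a given record.

Since $(1-b')(N-o)+b'o\ge\min(b',1-b')N$, Lemma~\ref{l:count} gives
\begin{equation}\label{e:save}
mN-(1-b')A(N)-b'B(N)\le(D+\e)N.
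\end{equation}
Here $D=D_P(\nn,b')$ for all large multiples $N$ of $M$, and
$D=D_H(\nn,b')$ for infinitely many of them. (Rounding $N$ down to a
multiple of $M$ does not change $A(N)$ or $B(N)$.) We count the
possibilities for the first $N$ digits in base $d$ of
$v_1,\dots,v_m$, subject to \eqref{e:save}.

For each block $(j,\ell)$ with $\ell>0$, take the largest $z\le M$
such that $\nu_j[s,\ell+z)$ is a prefix of some $\nu_{j'}$ for some
$s\in[1,\ell]$. Let $s(j,\ell)$ be the least $s$ which works for this
$z$. Then $s(j,\ell)$ is non-decreasing in $\ell$. Indeed, if
$\ell'>\ell$ and $s(j,\ell')<s(j,\ell)$, then $s(j,\ell')$ would work
at $\ell$ with $z=M$. So for each $j$ there are at most
$\binom{N+N/M}{N/M}\le(3(M+1))^{N/M}$ possible sequences $s(j,\cdot)$.

Specify these sequences. For each block, specify the corresponding
index $j'$ and whether the block is copied, cheap but not copied, or
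not cheap. In the second case also give the length of the repeated
part and a word of $\LL$. In the third case give the whole block.
Since $s\ge1$, every repeated symbol is a copy of a symbol in a
strictly earlier position. So these data determine all words
$\nu_j[0,N)$, by induction on the position. Finally, each block leaves
at most $2mM$ choices for the $M$ digits of $v_j$ in the same
positions.

The number of possibilities is therefore at most
\[
(C(d)M^3)^{mN/M}\,\max d^{\,mN-A(N)+b'(A(N)-B(N))}\le d^{(D+2\e)N}.
\]
So the points $(v_1,\dots,v_m)$ in question are covered by
$d^{(D+2\e)N}$ cubes of side $d^{-N}$. The points covered for
infinitely many $N$ form a set of Hausdorff dimension at most $D+2\e$.
Those covered for all $N\ge N_0$ form a set of upper box dimension at
most $D+2\e$. Take the union over $N_0$ and let $\e\to0$.
\end{proof}

\subsection{Connecting a horseshoe with the critical sets}\label{ss:box}

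From now on $1\le w\le m-1$, so $m\ge2$. Call a portrait
\emph{generic} if the points $\si^t(v_j)$, $t\ge0$, $1\le j\le m$, are
pairwise distinct. Generic portraits are dense. For such a portrait
the set $\Pi$ of these points misses $E$ and contains no periodic
points.

A \emph{box} $Q\subset\A$ is a product $V_1\times\dots\times V_m$ of
non-degenerate closed arcs in a coordinate chart. As the portrait runs
over $Q$, each point $\ta\in\Ta_j$ sweeps an arc $C_\ta$, which $\si$
maps homeomorphically onto $V_j$. We require these arcs to be pairwise
disjoint, and denote their union by $E(Q)$. The sets $X_a$ are labeled
continuously over $Q$. A pair is \emph{$Q$-safe} if it is safe for all
portraits in $Q$.

If $(\ta,\ta')$ is a hole of $\Ta_j$, call the pair $\ta,\ta'$ a
\emph{gate} of $\Ta_j$. Looking at the region adjacent to the chord
$\ta\ta'$ on the side of this hole, we see the following for each
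portrait in $Q$.

\begin{itemize}
\item[(G)] The points of $C_\ta$ whose images lie to the right of
$v_j$, and the points of $C_{\ta'}$ whose images lie to the left of
$v_j$, all belong to one set $X_a\sm E$.
\end{itemize}

Put $\kappa=1/(100d)$. The next lemma lets a small arc follow a
critical value while the portrait is still only partly determined.

\begin{lem}\label{l:grow}
Let $V$ be a longest side of a box $Q$, and let $\si^t(V)$ miss $E(Q)$
for $t=0,1,2$. Let $S$ be a positive integer with $S\le d^S|V|$ and
$S|V|\le\kappa$. Then $V$ contains non-overlapping arcs of length
$\kappa d^{-S}$, of total length at least $|V|/2$, each of which is
$Q$-safe for $S$ steps.
\end{lem}

\begin{proof}
Cut $V$ into closed arcs of length $\lambda=\kappa d^{-S}$ and a
remainder shorter than $\lambda\le\kappa|V|$. At most $2d(d^t|V|+2)$
components of $\si^{-t}(E(Q))$ meet $V$, and each has length at most
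$|V|d^{-t-1}$. So the arcs which are not $Q$-safe have total length at
most
\begin{multline*}
2d\sum_{3\le t<S}(d^t|V|+2)(|V|d^{-t-1}+2\lambda)\\
\le2d\bigl(S|V|^2+2\kappa|V|+d^{-3}|V|+4S\lambda\bigr)
\le2d(7\kappa+d^{-3})|V|<0.4|V|.\qedhere
\end{multline*}
\end{proof}

\begin{lem}\label{l:entry}
Let $\Ta$ be generic and let $x,y\notin\Pi$ be distinct. There are
disjoint closed arcs $B_x,B_y$ centered at $x,y$, and a finite list of
pairs of disjoint arcs, with the following properties. Each pair is
safe until it is mapped onto $(B_x,B_y)$, and every arc of length
$\kappa$ contains a pair from the list.
\end{lem}

\begin{proof}
Some $M$-cylinder is an arc. Indeed, among all holes of all
$M$-cylinders take one which is minimal under inclusion. A cylinder
meeting this hole lies in it, and is connected by minimality. Pulling
$(x,y)$ back into such cylinders, we get pairs at distance at most
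$d^{-M}$. They are safe for $M$ steps, since $x,y\notin\Pi$. A
subsequence of these pairs converges to a point $z$.

The point $z$ has a preimage $z'\notin E\cup\Pi$. For if $z=v_j$, its
preimages in $E\cup\Pi$ form the set $\Ta_j$, which has fewer than $d$
points; otherwise it has at most one such preimage. The iterated
preimages of $z'$ are dense and avoid $E$ until they reach $z$.
Pulling our pairs back along them, we find safe pullbacks of $(x,y)$
in every open arc. Choose finitely many so that every arc of length
$\kappa/2$ contains one, and thicken them slightly.
\end{proof}

\begin{lem}\label{l:box}
Let $U\subset\A$ be non-empty and open, and let $\e>0$. There is a box
$Q_0=\prod V_j\subset U$ with the following properties.
\begin{enumerate}
\item The arcs $\si^t(V_j)$, $t=0,1,2$, miss $E(Q_0)$.
\item All portraits in $Q_0$ have a common horseshoe on arcs $I,I'$,
of rate $\xi>b_U-\e$. If $b_U>0$, it has $K\ge2$ branches.
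\item For each $j$, some pair of subarcs of $I$ and $I'$ is $Q_0$-safe
until it is mapped, in some order, onto the arcs $C_\ta,C_{\ta'}$ of a
gate of $\Ta_j$.
\item There is a finite list of pairs of disjoint arcs, each
$Q_0$-safe until it is mapped onto $(I,I')$, such that every arc of
length $\kappa$ contains one of them.
\end{enumerate}
\end{lem}

\begin{proof}
Given $I,I'$, an \emph{exit to $\Ta_j$} is a pair of interior points
of $I$ and $I'$ which is safe until it is mapped onto a gate of
$\Ta_j$; zero steps are allowed. Having such an exit is an open
condition on the portrait.

\emph{Creating exits.} Suppose that a generic $\Ta$ has an exit to
$\Ta_i$ through a gate $\ta,\ta'$. Let $x,y$ be a gate of $\Ta_j$, and
apply Lemma~\ref{l:entry} to it. Let $Q$ be a very small cube centered
at $\Ta$, with $i$-th side $V$. Lemma~\ref{l:grow} applies with
$S=\lceil-2\log_d|V|\rceil$. Together with Lemma~\ref{l:entry}, it
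gives two disjoint arcs in $V$ which form a $Q$-safe pair until they
are mapped onto $B_x,B_y$.

Consider the open set of portraits in the interior of $Q$ whose
critical value $v_i$ lies strictly between these two arcs. Lift the
right arc to $C_\ta$ and the left arc to $C_{\ta'}$, and pull both
back along the exit. By (G), for all these portraits we obtain a pair
of subarcs of $I$ and $I'$ which is safe until it is mapped onto
$B_x,B_y$ in some order. In particular, these portraits have an exit
to $\Ta_j$.

\emph{A horseshoe with one exit.} Suppose first that $b_U>0$. By
Lemma~\ref{l:horse}, some generic portrait in $U$ has a horseshoe as
in (2). Take two branches, and let $t$ be the first position where
their itineraries differ. Their $\si^t$-images are separated by a
gate. The pullback of this gate to their common $t$-cylinder separates
the two branches. So one of its points is interior to $I$ and the
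other is interior to $I'$. It is safe because the portrait is generic,
and thus it is an exit.

If $b_U=0$, take a generic $\Ta\in U$ and a gate $x,y$ of $\Ta_1$. Put
$I=B_x$, $I'=B_y$, so that the gate itself is an exit. The
construction above with $i=j=1$ gives, for an open set of nearby
portraits, a safe pair of subarcs of $I,I'$ mapped onto $I,I'$ in some
order. Using it twice if necessary, we get a horseshoe with one
branch.

\emph{Conclusion.} Create exits to all sets $\Ta_j$ one after another,
passing to smaller open sets. Take a generic $\Ta$ in the last open
set. Apply Lemma~\ref{l:entry} to the $\si^p$-fixed pair $(x,y)$ of a
branch. Iterated pullbacks of $(I,I')$ along this branch shrink to
$(x,y)$, so one of them lies in $(B_x,B_y)$. This gives the list in
(4). Any sufficiently small cube centered at $\Ta$ now has all four
properties.
\end{proof}

\subsection{The lower bounds}\label{ss:lower}

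\begin{lem}\label{l:lower}
Let $w\le m-1$ and let $U\subset\A$ be non-empty and open. Then
$\W^+(\nn)\cap U$ has Hausdorff dimension at least $D_H(\nn,b_U)$ and
packing dimension at least $D_P(\nn,b_U)$.
\end{lem}

\begin{proof}
Take $Q_0$ and the horseshoe from Lemma~\ref{l:box}, with its numbers
$p$, $K$, $\xi$. We construct a random portrait in $Q_0$ together with
$k$ polygons. Every random choice is uniform among the options
available at that moment.

\smallskip\noindent\emph{Step 1. Markers.}
We use $m$ \emph{critical markers} $1,\dots,m$ and $\sum n_i$
\emph{vertex markers}. Each marker $z$ carries a closed arc $A_z$ and
an integer $t_z\ge0$, its \emph{clock}, such that $\si^{t_z}$ is
one-to-one on $A_z$. The arc $\si^{t_z}(A_z)$ is its \emph{window}.
The arcs $A_z$ will shrink to the critical values and to the vertices
of the polygons. The \emph{current box} is
$A_1\times\dots\times A_m\subset Q_0$.

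Suppose that some markers have a common window, and that $\si^N$ is
one-to-one on a subarc $W$ of it. To \emph{move} them \emph{along $W$
for $N$ steps} means to replace each $A_z$ by
$A_z\cap\si^{-t_z}(W)$ and then add $N$ to $t_z$.

The markers are organized as follows. There are $k$ \emph{teams}. Team
$i$ has $n_i$ vertex markers, all with the same clock, and $n_i-2$
critical markers, ordered by the time they joined the team. It is
arranged in two \emph{rows}. A row is a list in which vertex and
critical markers alternate, beginning and ending with a vertex marker.
The members of one row have window $I$, and those of the other have
window $I'$. Of the remaining $m-w$ critical markers, one is the
\emph{spare} and $m-w-1$ are \emph{idle}.

We use four operations.

\emph{A free move of duration $N$} applies to the spare or to an idle
marker. Cut its window into $d^N$ equal arcs, and move the marker for
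$N$ steps along a random one.

\emph{A run of duration $N$}, where $p$ divides $N$, applies to a
team. Choose a random branch of the horseshoe and move the two rows
along its two arcs for $p$ steps. Do this $N/p$ times.

\emph{A merger with parameter $f$} applies to a team and the spare
$j$. Let $t$ be the clock of $j$. Use Lemma~\ref{l:box}(3), followed
by one more step, to move both rows so that their window becomes
$A_j$. Reset the clock of $j$ to $0$, so that its window is also
$A_j$. Form a single row: on the left put the row which passed through
$C_{\ta'}$, then $j$, then the row which passed through $C_\ta$. Apply
Lemma~\ref{l:grow} to the current box with $V=A_j$ and $S=t+f$. Move
the whole row for $S$ steps along a random one of the resulting arcs.
The new window has length $\kappa$.

\emph{A splitting} follows each merger. Take a pair from
Lemma~\ref{l:box}(4) inside the window. Let $j'$ be the oldest
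critical marker of the row; note that $j'\ne j$. Move the markers to
the left of $j'$ along the left arc of the pair, and those to the
right of $j'$ along the right arc, until the windows are $I$ and $I'$
in some order. These are the two new rows. Move $j'$ for zero steps
along the middle third of the gap between the two arcs. It becomes the
new spare.

Except in the middle of a merger, all windows will have length at
least some constant $c_0>0$.

\smallskip\noindent\emph{Step 2. Schedules.}
Put $N_s=p(2s)!$ and $r_s=p(2s-3)!$. Then $N_{s-2}/r_s\to0$ and
$r_s/N_{s-1}\to0$. Fix a large $s_0$. Initially, the vertex markers
have clock $0$ and arc $I$ or $I'$, according to their row. Each
critical marker $j$ has clock $N_{s_0-1}$ and an arc $A_j\subset V_j$
with the window required by its row. For the spare and the idle
markers, take any window of length $\kappa$. The initial order of
seniority is arbitrary.

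At stages $s=s_0,s_0+1,\dots$ the teams are \emph{selected} in cyclic
order. Stage $s$ consists of the following.
\begin{enumerate}
\item[(a)] Each unselected team makes a run of duration $N_s$. Each
idle marker makes a free move of duration $N_s$. The spare makes a
free move of duration $g$.
\item[(b)] The selected team makes a run of duration $g'$.
\item[(c)] It merges with the spare, with parameter $f$, and splits.
\item[(d)] It makes a run of duration $g''$.
\end{enumerate}
We use one of three schedules throughout. Schedules II and III are
used only if $K\ge2$.
\[
\begin{array}{c|cccc|c}
 &g&g'&f&g''&\Delta\\ \hline
\mathrm{I}&0&r_s&N_s&0&m-w+(k-1)\xi\\
\mathrm{II}&0&N_s&r_s&N_s&m-w-1+(k+1)\xi\\
\mathrm{III}&N_s-r_{s+1}&N_s&r_{s+1}&0&m-w+k\xi
\end{array}
\]
The number $\Delta$ is the dimension which the schedule will produce.

In (c), the clock of the old spare becomes $t+f+O(1)$, and the clocks
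of the other participants increase by $t+f+O(1)$. By induction, at the
end of stage $s$:
\begin{itemize}
\item[(i)] all clocks are at most $3N_s$, and all critical clocks are
at least $N_s$;
\item[(ii)] in schedules I and II, the spare, the idle markers and the
youngest critical marker of each team have clocks at most
$N_s+7N_{s-1}$.
\end{itemize}
Indeed, in schedules I and II each marker in (ii) starts the stage
with clock at most $3N_{s-1}$ and gains at most
$N_s+3N_{s-1}+r_s+O(1)$. In every schedule, each marker gains at least
$N_s$ and at most $2N_s+O(N_{s-1})$.

We check that Lemma~\ref{l:grow} applies in (c). In schedules I and II
we have $t\le N_{s-1}+7N_{s-2}$, while the other critical clocks are
at least $N_{s-1}+r_s$. In schedule III we have $t\le N_s$, while the
others are at least $N_s+N_{s-1}$. As $|A_j|\ge c_0d^{-t}$, the arc
$A_j$ is the longest side of the current box. Also $S\le2N_s$,
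$d^S|A_j|\ge c_0d^{r_s}$ and $|A_j|\le d^{-N_{s-1}}$. With
Lemma~\ref{l:box}(1), this gives all hypotheses if $s_0$ is large.

\smallskip\noindent\emph{Step 3. The polygons.}
Each $A_z$ shrinks to a point $x_z$. The critical markers give a
portrait $\Ta$ which belongs to all current boxes. The vertex markers
of team $i$ give a set $T^i$.

We claim that whenever $z$ stands to the left of $z'$ in a row,
$\si^{t_z}(x_z)$ lies strictly to the left of $\si^{t_{z'}}(x_{z'})$
in their window. It suffices to consider neighbors, one of which is
critical. They remain neighbors and undergo the same order-preserving
moves until this critical marker leaves the team. That happens after
finitely many stages, since the oldest marker always leaves. At that
splitting the two markers are moved along disjoint arcs lying in the
correct order. This proves the claim.

In particular, $T^i$ has $n_i$ points. Moreover, each $T^i_t$ lies in
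one set $X_a\sm E$. When the team passes through $C_\ta$ and
$C_{\ta'}$, this follows from the claim and (G). At all other times it
follows from safety.

\smallskip\noindent\emph{Step 4. Almost surely $\Ta\in\W^+(\nn)$.}
View the random choice in a merger inside the old window $\si^t(A_j)$
of the spare. It is then a choice among equal non-overlapping arcs of
total length at least $c_0/2$, on each of which $\si^f$ is one-to-one.
The orbits of all participants pass through the chosen arc. The same
holds for a free move of duration $f$. Call both a \emph{uniform
choice of duration $f$}. Every marker takes part in uniform choices of
arbitrarily large duration.

Fix an open arc $G$, and suppose that the orbit of $x_z$ misses $G$.
Then in each such choice, all points of the chosen arc avoid the
middle third of $G$ for $f-O(1)$ steps. By ergodicity of $\si$, the
Lebesgue measure of the set of such points tends to $0$ as
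$f\to\infty$. So this event has probability zero, and almost surely
all points $x_z$ have dense orbits. Then $\Ta$ has aperiodic kneading,
and no $T^i$ has an eventually periodic itinerary.

Now fix $i\ne i'$ and $q,q'\ge0$, and consider the event that $T^i_q$
and $T^{i'}_{q'}$ have the same itinerary. Take a late stage $s$ at
which team $i$ is selected. After part (a), the first $N_s$ symbols of
the itinerary of $T^{i'}$ are determined. So the event prescribes the
itinerary of $T^i$ on $[N_s/4,N_s/2)$.

In schedule I these positions are produced by the uniform choice in
(c), which begins at a time $O(N_{s-1})$. Since $\si$ preserves
Lebesgue measure, the prescribed word has conditional probability
$O(d^{-N_s/4})$. In schedules II and III they are produced by the run
in (b), and the conditional probability is at most $K^{2-N_s/(4p)}$.
So the event has probability zero. By Lemma~\ref{l:dict}, almost
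surely $\Ta\in\W^+(\nn)$.

\smallskip\noindent\emph{Step 5. Dimension.}
Let $\mu$ be the distribution of $\Ta$, and let
$G_1\times\dots\times G_m$ be a cube of side $d^{-\ell}$. Assign the
rate $\eta=\xi$ to runs and the rate $\eta=1$ to uniform choices.
Suppose that a critical marker $j$ with clock $t$ begins a run or a
uniform choice of duration $N$. Given the past, the probability that
its new arc meets $G_j$ is at most
\begin{equation}\label{e:prob}
C\,d^{-\eta\min(N,\,\ell-t)},
\end{equation}
where $C$ does not depend on $N,\ell,t$. This is trivial if $\ell<t$.
Otherwise, after $q$ branches of a run there are $K^q$ equally likely
disjoint arcs of length at least $c_0d^{-t-qp}$. If $t+qp\le\ell$,
then $G_j$ meets a bounded number of them. In a uniform choice the
possible arcs have total length at least $c_0d^{-t}/2$, and those
which meet $G_j$ have total length at most $d^{-\ell}+2d^{-t-N}$. This
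proves \eqref{e:prob}.

Consider schedule I or II. The rates of the runs and uniform choices
of duration $N_s$ in stage $s$ add up to $\Delta$. By (ii), each of
them involves a critical marker whose clock at its beginning is at
most $N_{s-1}+2r_s$. For the run in (d), this marker is the old spare.
Let $N_{s-1}\le\ell<N_s$, so that $r_s$, $r_{s-1}$ and $N_{s-2}$ are
all $o(\ell)$. Multiplying the bounds \eqref{e:prob} for these
operations in stages $s-1$ and $s$, we get
\[
\mu(G_1\times\dots\times G_m)\le
d^{-\Delta N_{s-1}-\Delta(\ell-N_{s-1})+o(\ell)}=d^{-\Delta\ell+o(\ell)},
\]
uniformly over all cubes. By the mass distribution principle,
$\dim_H(\W^+(\nn)\cap U)\ge\Delta$. The larger of the two values of
$\Delta$ is $D_H(\nn,\xi)$.

In schedule III, the operations in (a) and (b) begin at clocks
$o(N_s)$ and have durations $N_s-o(N_s)$. Their rates add up to
$\Delta=D_P(\nn,\xi)$. So the same estimate for $\mu$ holds along the
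scales $\ell=N_s$. Hence every set of positive outer $\mu$-measure has
upper box dimension at least $\Delta$, and
$\dim_P(\W^+(\nn)\cap U)\ge\Delta$.

If $K=1$, then $\xi=0$, and schedule I alone gives both bounds, since
$D_H(\nn,0)=D_P(\nn,0)=m-w$. It remains to let $\e\to0$ in
Lemma~\ref{l:box}.
\end{proof}

\subsection{Proofs of the theorem and its corollaries}

We can now prove Theorem~\ref{t:main}. If $w\ge m$, then
$\W(\nn)=\emptyset$ by Lemma~\ref{l:count}. Let $w\le m-1$. By
\eqref{e:bh} the number $b$ in the theorem is $b_U$, so the upper
bounds follow from Lemma~\ref{l:upper}.

For the lower bounds we must pass from $\W^+(\nn)$ to $\W(\nn)$. Let
$\dim$ be either of the two dimensions, and let $D$ be the
corresponding function $D_H$ or $D_P$. Fix $\e>0$. By lower
semicontinuity, $b(\Ta)>b_U-\e$ on a non-empty open subset of $U$. By
Lemma~\ref{l:lower}, this subset contains a portrait with a wandering
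family. So Lemma~\ref{l:less1} gives a non-empty open set
$U'\subset U$ with $b_U-\e<b_{U'}<1$.

By Lemma~\ref{l:lower},
$\dim(\W^+(\nn)\cap U')\ge D(\nn,b_{U'})$. A portrait in
$\W^+(\nn)\sm\W(\nn)$ has a wandering family whose type is obtained
from $\nn$ either by increasing one entry by $1$ or by appending the
entry $3$. The first change lowers $D$ by $1$, and the second lowers
it by $1-b_{U'}>0$. By Lemmas~\ref{l:count} and~\ref{l:upper}, the set
of such portraits in $U'$ is empty or has dimension less than
$D(\nn,b_{U'})$. Hence $\dim(\W(\nn)\cap U)\ge D(\nn,b_{U'})$. Letting
$\e\to0$ completes the proof of Theorem~\ref{t:main}.

Corollary~\ref{c:cubic} is the case $m=2$, $k=w=1$, combined with the
continuity of $h$.

It remains to prove Corollary~\ref{c:global}. If $m=1$, then $\W$ is
empty. Otherwise each portrait in $\W$ has a wandering family of type
$(3)$, and satisfies $b(\Ta)<1$ by Lemma~\ref{l:less1}. By
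Lemma~\ref{l:upper}, those with $b(\Ta)\le1-1/q$ form a set of
dimension at most $m-1/q$. So $\W$ is a countable union of sets of
measure zero. Finally, the main stratum contains the Chebyshev
portrait $\Ta_j=\{j/(2d),-j/(2d)\}$, $1\le j\le d-1$. For it, $x$ and
$-x$ have the same itinerary whenever $x$ is irrational. Thus
$b_\A=1$, and Theorem~\ref{t:main} with $U=\A$ gives
$d-1-w+k=d-1-\sum(n_i-3)$ for both dimensions.

\end{document}
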